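\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amscd,amssymb}

\newcommand{\op}{{\rm op}}
\newcommand{\sou}{\mathfrak s}
\newcommand{\tgt}{\mathfrak e}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\DA}{{\mathcal D\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\aut}{\mathfrak{aut}\,}
\newcommand{\fde}{\mathbin{\rightharpoonup}}
\newcommand{\fiz}{\mathbin{\leftharpoonup}}
\newcommand{\fd}{\mathbin{\rightharpoondown}}
\newcommand{\fz}{\mathbin{\leftharpoondown}}
\newcommand{\fdd}{\mathbin{\hookrightarrow}}
\newcommand{\fzz}{\mathbin{\hookleftarrow}}
\newcommand{\blank}{\underline{\;\;}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
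\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-degenerate braided quivers]
{On the classification of non-degenerate braided quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch showed that non-degenerate solutions of the braid equation in
the category of quivers correspond bijectively to structural pairs, that is,
to certain representations attached to braided groupoids. A short,
self-contained proof of this theorem is given. The braided groupoid of a
solution is defined as a groupoid of pairs of bijections, and its braiding is
read off from tiled rectangles. The braiding is well defined because a
rectangle can be computed either by rows or by columns. Neither the structure
groupoid nor a bijective 1-cocycle is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld \cite{D} proposed the study of the Yang-Baxter equation for maps of
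sets. Non-degenerate solutions were described in terms of groups by Etingof,
Schedler and Soloviev \cite{ESS, S} and by Lu, Yan and Zhu \cite{LYZ}; see also
Takeuchi's survey \cite{T}. Andruskiewitsch carried the theory over to quivers.
His main theorem \cite[Th.~3.10]{A}, which generalizes \cite[Th.~2.7]{S},
matches non-degenerate braided quivers with \emph{structural pairs}
$(\G,\Ac)$. Here $\G$ is a braided groupoid and $\Ac$ is a representation of
the matched pair $(\G,\G\bowtie\G)$, subject to a generation condition and a
faithfulness condition.

\bigbreak
The proofs known to us, for sets or for quivers, first put a braiding on the
structure group or groupoid, which is given by generators and relations, and
then pass to a quotient. The first step is done in one of two ways. Soloviev
constructs a 1-cocycle with values in the derived structure group and inverts
it by a recursion on a free group \cite[Th.~2.5]{S}. Lu, Yan and Zhu extend the
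solution to formal inverses and to words, and check that the extension respects
the relations \cite[Th.~9]{LYZ}. The treatments by skew braces in \cite{GV, B}
quote these results. The second way is the one taken in \cite{A}: the braid
equation is verified on the double of the quiver and on its paths, and the
braiding is then pushed through three successive quotients. For the passage
from pairs to solutions, \cite{A} relies on the description of braided
categories of representations in \cite{AA}.

\bigbreak
The purpose of this paper is to prove the theorem, in full generality, without
these intermediate steps. A solution attaches two bijections $\lambda_x$,
$\mu_x$ to each arrow $x$, and we let $\G$ be the groupoid generated by the
pairs $(\lambda_x,\mu_x)$. We view the solution as a set of square tiles, so
that the four sides of a tiled rectangle are words with values in $\G$. Reading
the rectangle by rows shows that these values are unchanged when the top word
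is replaced by another of the same value. Reading it by columns shows the same
for the right word. Hence rectangles define a map $\G^2\to\G^2$, and the axioms
of a braided groupoid only say that rectangles can be pasted. The converse
follows by writing the solution attached to a pair as two symmetric equations,
\eqref{symmetric}. These also yield its non-degeneracy, a point left implicit
in \cite{A}.

\bigbreak
Section 1 recalls the definitions of \cite{A} and restates them in terms of
boxes. Section 2 deals with tiles and rectangles; the argument by rows and
columns is Proposition \ref{key}. The classification, Theorem \ref{main}, is
proved in Section 3. Only definitions are taken from the literature.

\bigbreak
Several of the ideas used are due to others. Our tiles and rectangles are the
extensions of a solution to inverses and to words found in \cite{LYZ} and
\cite[Lemmas 2.6 and 2.7]{A}, the closest earlier work; the difference is that
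we never check the braid equation for these extensions, nor that they respect a
set of relations. The description of matched pairs by boxes is Mackenzie's
\cite{M}. Squares determined by each of their corners, together with their
reflections and the rectangles they tile, are standard in the study of complete
square complexes \cite{W} and bireversible automata \cite{GM}; cube complexes
were used to construct solutions in \cite{V}. For sets, the equivalence of (a)
and (b) in Lemma \ref{three} is Rump's description of solutions by $q$-cycle
sets \cite{R}, and $\G$ is the permutation group of \cite{S, B}, whose braiding
is there inherited from the structure group. What we have not found elsewhere
is the direct construction of this braiding in Proposition \ref{key}, and the
proof of the classification that results from it.

\section{Quivers, groupoids and boxes}

\subsection{Quivers and groupoids}

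All quivers and groupoids have the same non-empty set of vertices $\Pc$, and
all morphisms fix $\Pc$. Nothing is assumed to be finite. An arrow $x$ has
source $\sou(x)$ and end $\tgt(x)$. In a groupoid, $gh$ is defined when
$\tgt(g)=\sou(h)$, and every identity is written $1$. Formulas are asserted
for all arrows that are composable as required.

Let $\Ac$ be a quiver. We write $\Ac^n$ for the quiver of paths of length $n$,
with $\Ac^0=\Pc$. The quiver $\Ac^{\op}$ consists of the reversed arrows
$x^{-1}$, $x\in\Ac$. We put $(x^{-1})^{-1}=x$ and $\DA=\Ac\sqcup\Ac^{\op}$.
Arrows of $\DA$ are called \emph{letters}, and paths in $\DA$ are called
\emph{words}. A morphism of quivers $\alpha$ from $\Ac$ to a groupoid $\K$ is
extended to letters by $\alpha(x^{-1})=\alpha(x)^{-1}$, and to words
multiplicatively. Thus $\alpha(\Ac)$ generates $\K$ if and only if every arrow
of $\K$ is the image of a word.

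The groupoid $\aut\Ac$ has as arrows from $P$ to $Q$ the bijections
$\sou^{-1}(Q)\to\sou^{-1}(P)$ between fibers of $\sou:\Ac\to\Pc$, multiplied
by composition. A \emph{left action} of a groupoid $\G$ on $\Ac$ is a morphism
of groupoids $\G\to\aut\Ac$. Right actions are defined symmetrically, with the
fibers of $\tgt$. Finally, $\K\boxtimes\K$ is the groupoid of pairs of arrows
of $\K$ with a common source and a common end.

\subsection{Boxes}

A \emph{box} in a quiver is a quadruple of arrows $[x,y;u,v]$ placed as
follows:
$$
\begin{CD}
\cdot @>x>> \cdot\\
@VuVV @VVyV\\
\cdot @>>v> \cdot
\end{CD}
$$
We call $x,y,u,v$ its top, right, left and bottom sides. Its four
\emph{corners} are the pairs $(x,y)$, $(u,v)$, $(x,u)$, $(y,v)$; they satisfy,
respectively,
\begin{equation}\label{corners}
\tgt(x)=\sou(y),\qquad \tgt(u)=\sou(v),\qquad \sou(x)=\sou(u),\qquad
\tgt(y)=\tgt(v).
\end{equation}
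A set of boxes is \emph{complete} if, in each of the four positions, every pair
of arrows satisfying the relevant condition in \eqref{corners} is the corner of
exactly one box of the set.

The \emph{transpose} of $[x,y;u,v]$ is $[u,v;x,y]$. In a groupoid, or in $\DA$,
a box also has two \emph{reflections}. These are commuting involutions; they
and their composite send $[x,y;u,v]$ to
\begin{equation}\label{reflections}
[x^{-1},u;y,v^{-1}],\qquad [v,y^{-1};u^{-1},x],\qquad
[v^{-1},u^{-1};y^{-1},x^{-1}].
\end{equation}
Any corner can be moved to the top right by reflections. So, for a set of boxes
stable under reflections, completeness need only be checked at the top right
corner.

\subsection{Braided groupoids}

\begin{definition}\cite[Def.~2.8]{A}.
A \emph{braided groupoid} is a groupoid $\G$ with a left action $\fde$ and a
right action $\fiz$ on itself such that $gh=(g\fde h)(g\fiz h)$ and
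\begin{equation}\label{matched}
g'g\fiz h=\bigl(g'\fiz(g\fde h)\bigr)(g\fiz h),\qquad
g\fde hh'=(g\fde h)\bigl((g\fiz h)\fde h'\bigr).
\end{equation}
\end{definition}

We call the boxes $[g,h;g\fde h,g\fiz h]$ the \emph{cells} of $\G$. To give a
braided structure on $\G$ is the same as to give a set of boxes, the cells,
with the following properties.
\begin{enumerate}
\item[(B1)] Each $(g,h)\in\G^2$ is the top right corner of exactly one cell
$[g,h;k,l]$, and $gh=kl$.
\item[(B2)] The boxes $[1,g;g,1]$ and $[g,1;1,g]$ are cells.
\item[(B3)] Cells can be pasted. Namely, let $[g,h;k,l]$ be a cell. If
$[g',k;k',l']$ is a cell, so is $[g'g,h;k',l'l]$. If $[l,h';k',l']$ is a cell,
so is $[g,hh';kk',l']$.
\end{enumerate}
Indeed, given (B1), property (B2) says that identities act trivially, and each
half of (B3) combines the associativity of one action with one of the
identities \eqref{matched}.

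\begin{lemma}\label{cells}
The set of cells of a braided groupoid is stable under reflections and
complete.
\end{lemma}

\begin{proof}
Let $[g,h;k,l]$ be a cell. By (B1) there are cells $[g^{-1},k;k',l']$ and
$[l,h^{-1};k'',l'']$. Pasting gives the cells $[1,h;k',l'l]$ and
$[g,1;kk'',l'']$. By (B1) and (B2), $k'=h$, $l'=l^{-1}$, $k''=k^{-1}$ and
$l''=g$. Hence both reflections are cells, and completeness follows from (B1).
\end{proof}

In consequence the transposed cells satisfy (B1)--(B3) as well. They define a
second braided structure $(\fd,\fz)$ on $\G$, and for any cell $[g,h;k,l]$,
$$
k=g\fde h,\qquad l=g\fiz h,\qquad g=k\fd l,\qquad h=k\fz l.
$$

\subsection{Representations}

Let $\G$ be a braided groupoid. The groupoid $\G\bowtie\G$ is $\G^2$ with the
product $(f,g)(h,j)=(f(g\fde h),(g\fiz h)j)$. The matched pair
$(\G,\G\bowtie\G)$ of \cite{A} is given by
\begin{equation}\label{double}
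(g,h)\fdd f=g\fd(h\fde f),\qquad
(g,h)\fzz f=\bigl(g\fz(h\fde f),\,h\fiz f\bigr).
\end{equation}
We use these formulas only to state definitions; see however Remark
\ref{rem-matched}.

\begin{definition}\cite{AA}, \cite[Def.~1.8]{A}.
A \emph{representation} of $(\G,\G\bowtie\G)$ is a quiver $\Ac$ with a left
action $\fdd$ of $\G\bowtie\G$ and a morphism of quivers $|\ |:\Ac\to\G$, the
\emph{grading}, such that $|d\fdd a|=d\fdd|a|$.
\end{definition}

Put $g\fde a=(1,g)\fdd a$ and $g\fd a=(g,1)\fdd a$. We have $(g,h)=(g,1)(1,h)$,
and $(1,g)(h,1)=(k,1)(1,l)$ for a cell $[g,h;k,l]$. Therefore a representation
amounts to a grading and two left actions $\fde$, $\fd$ of $\G$ on $\Ac$ such
that
\begin{gather}
|g\fde a|=g\fde|a|,\qquad |g\fd a|=g\fd|a|,\label{R1}\\
g\fde(h\fd a)=k\fd(l\fde a)\quad\text{for every cell }[g,h;k,l].\label{R2}
\end{gather}

In \cite{A} the action is extended to $\DA$ by
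$d\fdd a^{-1}=((d\fzz|a|^{-1})\fdd a)^{-1}$. For the two actions of $\G$, this
definition can be written as
\begin{equation}\label{R3}
(g\fiz|a|)\fde a^{-1}=(g\fde a)^{-1},\qquad
(g\fz|a|)\fd a^{-1}=(g\fd a)^{-1},\qquad a\in\Ac.
\end{equation}
The first rule does give an action. Indeed, any $(l',l)\in\G^2$ ending at
$\tgt(a)$ has the form $(g'\fiz|g\fde a|,\,g\fiz|a|)$, and then
$l'l=g'g\fiz|a|$ by \eqref{matched}; so $l'\fde(l\fde a^{-1})$ and
$l'l\fde a^{-1}$ both equal $(g'g\fde a)^{-1}$. Reflecting the cell
$[g,|a|;|g\fde a|,l]$ shows that $|l\fde a^{-1}|=l\fde|a^{-1}|$. The same
applies to $\fd$, by transposition. Thus \eqref{R1} holds for all letters, and
we have a morphism of groupoids
$$
\rho:\G\to\aut\DA\boxtimes\aut\DA,\qquad \rho(g)=(g\fde\blank\,,\ g\fd\blank\,).
$$
The faithfulness condition of \cite{A} concerns instead the map
$$
\nabla:\G\to\aut\bigl((\DA)^2\bigr),\qquad
\nabla(g)(x,y)=\bigl(g\fde x,\,(g\fiz|x|)\fd y\bigr).
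$$

\begin{lemma}\label{nabla}
The map $\nabla$ is injective if and only if $\rho$ is.
\end{lemma}

\begin{proof}
Let $S_P$ be the set of letters with source $P$. The map
$J(x,y)=(x,|x|\fd y)$ is a bijection from the words of length two with source
$P$ onto $S_P\times S_P$. Since $|g\fde x|\,(g\fiz|x|)=g|x|$, we get
$J\nabla(g)J^{-1}(x,z)=(g\fde x,g\fd z)$. Hence $\nabla(g)$ and $\rho(g)$
determine each other.
\end{proof}

\section{The braid equation and tiled rectangles}

\subsection{Non-degenerate solutions and their tiles}

Let $\sigma:\Ac^2\to\Ac^2$ be an isomorphism of quivers, and write
$\sigma(x,y)=(u,v)$. One says that $\sigma$ is \emph{non-degenerate} if
$y\mapsto u$ is a bijection $\sou^{-1}(\tgt(x))\to\sou^{-1}(\sou(x))$ for each
$x$, and $x\mapsto v$ is a bijection $\tgt^{-1}(\sou(y))\to\tgt^{-1}(\tgt(y))$
for each $y$. In other words, the graphs $\{[x,y;u,v]:\sigma(x,y)=(u,v)\}$ of
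the non-degenerate isomorphisms are exactly the complete sets of boxes in
$\Ac$. One says that $\sigma$ is a \emph{solution}, and $(\Ac,\sigma)$ a
\emph{braided quiver}, if
$$
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\quad\text{on }\Ac^3,
$$
where $\sigma_i$ is $\sigma$ applied to the entries $i$ and $i+1$.

\bigbreak
\emph{Throughout this section $\sigma$ is a non-degenerate isomorphism.} The
boxes in its graph are the \emph{positive tiles}. A \emph{tile} is a box in
$\DA$ that is either a positive tile or one of its three images
\eqref{reflections}. The four kinds of tiles correspond to the four choices of
signs for the top and right letters, and their top right corners come from the
four corners of the positive tile. Hence the set of tiles is complete. We may
therefore define maps $\lambda_x$, $\mu_x$, for every letter $x$, by
\begin{equation}\label{lm}
\lambda_x(y)=u,\qquad \mu_u(v)=x\qquad\text{for every tile }[x,y;u,v].
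\end{equation}
Applied to the reflections of the tile, this definition gives
$\lambda_{x^{-1}}=\lambda_x^{-1}$, $\mu_{u^{-1}}=\mu_u^{-1}$ and
\begin{equation}\label{lm-op}
\lambda_v(y^{-1})=u^{-1},\qquad \mu_y(v^{-1})=x^{-1}.
\end{equation}
So $\lambda_x$ and $\mu_x$ are arrows of $\aut\DA$ from $\sou(x)$ to $\tgt(x)$.
They preserve $\Ac$ and $\Ac^{\op}$, because opposite sides of a tile have the
same sign.

\begin{lemma}\label{three}
Consider the identities
\begin{equation}\label{LL}
\lambda_x\lambda_y=\lambda_u\lambda_v,\qquad
\lambda_x\mu_y=\mu_u\lambda_v,\qquad
\mu_x\mu_y=\mu_u\mu_v,
\end{equation}
where $[x,y;u,v]$ runs over the positive tiles. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ is a solution.
\item[(b)] The identities \eqref{LL} hold on $\Ac$.
\item[(c)] The identities \eqref{LL} hold on $\DA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\iff$ (b). For $(x,y,z)\in\Ac^3$, write
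\begin{align*}
(x,y,z)&\overset{\sigma_1}\longmapsto(u,v,z)
\overset{\sigma_2}\longmapsto(u,p,a)\overset{\sigma_1}\longmapsto(c,b,a),\\
(x,y,z)&\overset{\sigma_2}\longmapsto(x,q,r)
\overset{\sigma_1}\longmapsto(c',s,r)\overset{\sigma_2}\longmapsto(c',b',a').
\end{align*}
By \eqref{lm},
\begin{gather*}
\lambda_u\lambda_v(z)=c,\qquad \lambda_x\lambda_y(z)=c',\\
\lambda_x\mu_q(r)=u=\mu_c(b),\qquad \mu_{c'}\lambda_s(r)=\mu_{c'}(b'),\\
\mu_u\mu_p(a)=x=\mu_{c'}\mu_{b'}(a').
\end{gather*}
Evaluate the first identity \eqref{LL} for the tile $[x,y;u,v]$ at $z$, the
second for $[x,q;c',s]$ at $r$, and the third for $[u,p;c,b]$ at $a$. They
become
$$
c=c',\qquad \mu_c(b)=\mu_{c'}(b'),\qquad \mu_c\mu_b(a)=\mu_{c'}\mu_{b'}(a'),
$$
and together these are equivalent to $(c,b,a)=(c',b',a')$. Every instance of
\eqref{LL} on $\Ac$ occurs in this way, since each of $(x,y,z)$, $(x,q,r)$ and
$(u,p,a)$ runs over all of $\Ac^3$.

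(c) $\implies$ (b) is trivial. Assume (a), and hence (b). The tiles
$[v^{-1},u^{-1};y^{-1},x^{-1}]$ with all sides in $\Ac^{\op}$ form the graph of
$\sigma^*=\vartheta\sigma^{-1}\vartheta$, where $\vartheta$ reverses a word and
inverts its letters. So $\sigma^*$ is non-degenerate and has the same tiles,
hence the same $\lambda$ and $\mu$, as $\sigma$. It is a solution, because
$\sigma^*_i=\vartheta\sigma_{3-i}^{-1}\vartheta$ for $i=1,2$. Condition (b) for
$\sigma^*$ consists of the inverses of the identities \eqref{LL}, restricted to
$\Ac^{\op}$. This proves (c).
\end{proof}

\subsection{Rectangles}

Take a grid with $m\ge0$ rows and $n\ge0$ columns of unit squares, with its
edges directed rightwards and downwards. A \emph{rectangle} is a labelling of
the nodes by elements of $\Pc$, and of the edges by letters with the matching
source and end, in which every unit square is a tile. Its four sides are words,
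and they form a box $[X,Y;U,V]$. Two words that meet as in one of the
conditions \eqref{corners} are the corresponding sides of exactly one
rectangle: since the set of tiles is complete, the squares can be filled in one
at a time, starting from that corner.

\begin{lemma}\label{pasting}
Let $\alpha,\beta$ be morphisms of quivers from $\Ac$ to a groupoid such that
$\alpha(x)\beta(y)=\beta(u)\alpha(v)$ for every positive tile $[x,y;u,v]$. Then
$\alpha(X)\beta(Y)=\beta(U)\alpha(V)$ for every rectangle with sides
$[X,Y;U,V]$.
\end{lemma}

\begin{proof}
The equation for a reflected tile is a rearrangement of the equation for the
tile, so it holds for all tiles. It is trivial when $m=0$ or $n=0$, and it is
preserved when two rectangles are pasted along a common side.
\end{proof}

Given a morphism of quivers $|\ |$ from $\Ac$ to a groupoid, we call $|X|$ the
\emph{value} of the word $X$, and $[|X|,|Y|;|U|,|V|]$ the \emph{value} of a
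rectangle with sides $[X,Y;U,V]$. The next result is the heart of the proof.

\begin{proposition}\label{key}
Let $\G$ be a groupoid with two left actions $\fde$, $\fd$ on $\DA$, and let
$|\ |:\Ac\to\G$ be a morphism of quivers whose image generates $\G$. Assume
that $|x||y|=|u||v|$ for every positive tile $[x,y;u,v]$, and that
\begin{equation}\label{generators}
|x|\fde\blank=\lambda_x,\qquad |x|\fd\blank=\mu_x,\qquad x\in\Ac.
\end{equation}
Then $\G$ has a unique braided structure in which the values of the positive
tiles are cells. Its cells are the values of the rectangles, and \eqref{R1}
and \eqref{R3} hold.
\end{proposition}

\begin{proof}
By Lemma \ref{pasting}, the value $[g,h;k,l]$ of a rectangle satisfies $gh=kl$,
so any three of its entries determine the fourth. By inversion,
\eqref{generators} holds for all letters. Composing \eqref{lm} and
\eqref{lm-op} along a single row, with right letter $y$, left letter $u$ and
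value $[g,|y|;|u|,l]$, we find
\begin{equation}\label{row}
g\fde y=u,\qquad l\fde y^{-1}=u^{-1}.
\end{equation}
Likewise, for a single column with top letter $x$, bottom letter $v$ and value
$[|x|,h;k,|v|]$,
\begin{equation}\label{column}
k\fd v=x,\qquad h\fd v^{-1}=x^{-1}.
\end{equation}

We claim that \emph{the value of the rectangle with top side $X$ and right side
$Y$ depends only on $|X|$ and $|Y|$}.

By \eqref{row}, the bottom value of a row is $l=|g\fde y|^{-1}g\,|y|$, a
function of its top value and its right letter. Going down the rectangle row by
row, we see that its bottom value depends only on $|X|$ and $Y$. So replacing
$X$ by a word of the same value does not change the value of the rectangle.

By \eqref{column}, the left value of a column is
$k=|x|\,h\,|h^{-1}\fd x^{-1}|$, a function of its top letter and its right
value. Going leftwards column by column, we see that the left value of the
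rectangle depends only on $X$ and $|Y|$. So we may also replace $Y$ by a word
of the same value, and the claim follows.

Every arrow of $\G$ is the value of a word, so the claim shows that the values
of rectangles satisfy (B1). Rectangles with $n=0$ or $m=0$ give (B2). Two
values as in (B3) can be realized by rectangles that have the same word on the
common side: realize $[g,h;k,l]$ first, use its left (respectively, bottom)
word as the right (respectively, top) side of the second rectangle, and apply
the claim. Pasting the two rectangles gives (B3). Thus $\G$ is braided.

Given $g\in\G$ and $a\in\Ac$, a row with top value $g$ and right letter $a$ has
value $[g,|a|;g\fde|a|,g\fiz|a|]$. So \eqref{row} gives the first halves of
\eqref{R1} and \eqref{R3}. A column with left value $g$ and bottom letter $a$
has value $[g\fd|a|,g\fz|a|;g,|a|]$, and \eqref{column} gives the second
halves.

Finally, suppose that the values of the positive tiles are cells of some
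braided structure on $\G$. Then so are the values of all rectangles, by Lemma
\ref{cells}, (B2) and (B3). By (B1) there are no other cells.
\end{proof}

\section{Classification of braided quivers}

\subsection{Structural pairs}

\begin{definition}\cite[Def.~3.9]{A}.
A braided groupoid $\G$ and a representation $\Ac$ of $(\G,\G\bowtie\G)$ form a
\emph{structural pair} if $|\Ac|$ generates $\G$ and $\nabla$ is injective.
\end{definition}

Two structural pairs $(\G,\Ac)$ and $(\G',\Ac)$ are \emph{isomorphic} if there
is an isomorphism of braided groupoids $\G\to\G'$ compatible with the gradings
and with the actions on $\Ac$. There is at most one such isomorphism, as
$|\Ac|$ generates $\G$.

\begin{theorem}[Andruskiewitsch]\label{main}
Non-degenerate braided quivers correspond bijectively to structural pairs,
taken up to isomorphism. More precisely:
\begin{enumerate}
\item[(a)] If $\G$ is a braided groupoid and $\Ac$ is a representation of
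$(\G,\G\bowtie\G)$, then
\begin{equation}\label{solution}
\sigma(x,y)=\bigl(|x|\fde y,\ (|x|\fde|y|)^{-1}\fd x\bigr)
\end{equation}
is a non-degenerate solution on $\Ac$.
\item[(b)] Every non-degenerate solution arises by \eqref{solution} from a
structural pair.
\item[(c)] Two structural pairs give the same solution if and only if they are
isomorphic.
\end{enumerate}
\end{theorem}

In \cite{A} the second component of \eqref{solution} appears as
$(|y|^{-1}\fz|x|^{-1})\fd x$. This is the same map, since applying both
reflections to a cell gives $h^{-1}\fz g^{-1}=(g\fde h)^{-1}$.

\begin{proof}
(a). By \eqref{R1}, $\sigma$ maps $\Ac^2$ to $\Ac^2$, and $\sigma(x,y)=(u,v)$
if and only if
\begin{equation}\label{symmetric}
u=|x|\fde y,\qquad x=|u|\fd v.
\end{equation}
Assume \eqref{symmetric}. By \eqref{R1}, the cell with top right corner
$(|x|,|y|)$ has left side $|u|$, and the cell with bottom left corner
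$(|u|,|v|)$ has top side $|x|$. These two cells share their top left corner, so
they coincide by Lemma \ref{cells}. That is,
\begin{equation}\label{value}
[\,|x|,|y|;|u|,|v|\,]\ \text{ is a cell.}
\end{equation}
In particular $[x,y;u,v]$ is a box.

We check that these boxes form a complete set. If $(x,y)$, $(u,v)$ or $(x,u)$
is given, then \eqref{symmetric} can be solved uniquely for the other two
arrows, because $\fde$ and $\fd$ are actions. If $(y,v)$ is given, there is a
unique cell of the form $[g,|y|;k,|v|]$. By \eqref{value}, the only candidates
are $u=g\fde y$ and $x=k\fd v$. By \eqref{R1} these have $|u|=k$ and $|x|=g$,
so they satisfy \eqref{symmetric}. Hence $\sigma$ is a non-degenerate
isomorphism.

For a positive tile $[x,y;u,v]$ of $\sigma$, \eqref{value} and \eqref{R3} turn
\eqref{symmetric} into
$$
|v|\fde y^{-1}=u^{-1},\qquad |y|\fd v^{-1}=x^{-1}.
$$
Compare \eqref{symmetric} with \eqref{lm}, and these two formulas with
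\eqref{lm-op}. By completeness we obtain
\begin{equation}\label{rho}
\rho(|a|)=(\lambda_a,\mu_a),\qquad a\in\Ac.
\end{equation}
In view of \eqref{value}, the first and third identities \eqref{LL} now follow
from $|x||y|=|u||v|$, and the second holds on $\Ac$ by \eqref{R2}. So $\sigma$
is a solution by Lemma \ref{three}.

\bigbreak
(b). Let $\sigma$ be a non-degenerate solution. Let $\G_\sigma$ be the
subgroupoid of $\aut\DA\boxtimes\aut\DA$ generated by the arrows
$$
|x|:=(\lambda_x,\mu_x),\qquad x\in\Ac,
$$
and let $\fde$, $\fd$ be its actions on $\DA$ through the two projections. They
preserve $\Ac$. By the first and third identities in Lemma \ref{three} (c),
Proposition \ref{key} applies. Thus $\G_\sigma$ is braided and \eqref{R1}
holds. Every cell is the value of a rectangle, so \eqref{R2} follows from the
second identity \eqref{LL} and Lemma \ref{pasting}, with $\alpha=\lambda$ and
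$\beta=\mu$. Hence $\Ac$ is a representation of
$(\G_\sigma,\G_\sigma\bowtie\G_\sigma)$.

By Proposition \ref{key}, the two actions on $\DA$ are the extensions
\eqref{R3} of their restrictions to $\Ac$. Therefore $\rho$ is the inclusion,
and $(\G_\sigma,\Ac)$ is a structural pair by Lemma \ref{nabla}. The positive
tiles satisfy \eqref{symmetric} by \eqref{lm}, so the solution attached to this
pair is $\sigma$.

\bigbreak
(c). Isomorphic pairs clearly give the same solution. Let $(\G,\Ac)$ be a
structural pair with solution $\sigma$. The morphism $\rho$ is injective by
Lemma \ref{nabla}. Its image is $\G_\sigma$, by \eqref{rho} and because $|\Ac|$
generates $\G$. It respects the actions by definition, and the gradings by
\eqref{rho}. It respects the braided structures by \eqref{value} and the
uniqueness in Proposition \ref{key}. So $(\G,\Ac)$ is isomorphic to
$(\G_\sigma,\Ac)$.
\end{proof}

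\subsection{Complements}

The following remarks are not needed for the theorem.

\begin{remark}
The structure groupoid $\mathbb G_\Ac$ of a non-degenerate solution is
generated by $\Ac$, with one relation $xy=uv$ for each positive tile. By Lemma
\ref{three} it acts on $\DA$ through $\lambda$ and $\mu$, so Proposition
\ref{key} makes it a braided groupoid. Suppose that a morphism of quivers from
$\Ac$ to a braided groupoid $\K$ sends positive tiles to cells. Then it sends
all rectangles to cells, and so induces a unique morphism of braided groupoids
$\mathbb G_\Ac\to\K$. This recovers \cite[Th.~3.8]{A} and \cite[Th.~9]{LYZ}.
\end{remark}

\begin{remark}
In any representation, $\fde$ has the same kernel on $\Ac$ as on $\DA$. Indeed,
let $n$ be a loop at $\tgt(a)$ acting trivially on $\Ac$. Then
$g=|a|\,n\,|a|^{-1}$ fixes $a$, so $g\fiz|a|=n$, and $n\fde a^{-1}=a^{-1}$ by
\eqref{R3}. The same holds for $\fd$. Hence $\G_\sigma$ is isomorphic to the
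groupoid generated by the restrictions to $\Ac$ of the pairs
$(\lambda_x,\mu_x)$.
\end{remark}

\begin{remark}\label{rem-matched}
We have not used the fact that \eqref{double} defines a matched pair
\cite[Th.~3.4]{A}. As the terminology rests on it, we include a verification.
Let $\tau:\G^2\to\G^2$ be the map whose graph is the set of cells. Both
$\tau_1\tau_2\tau_1$ and $\tau_2\tau_1\tau_2$ send $(f,g,h)$ to a triple with
first entry $fg\fde h$, last entry $f\fiz gh$ and product $fgh$. So $\tau$ is a
solution. Let $m_i$ multiply the entries $i$ and $i+1$ of a path. The map
$(d,f)\mapsto(d\fdd f,d\fzz f)$ is $\tau_1^{-1}\tau_2$, and the product of
$\G\bowtie\G$ is $m_1m_3\tau_2$. The axioms on identities follow from (B2), and
the remaining axioms of a matched pair read
\begin{align*}
(\tau_1^{-1}\tau_2)\,m_3&=m_1(\tau_2^{-1}\tau_3)(\tau_1^{-1}\tau_2)
&&\text{on }\G^4,\\
(\tau_1^{-1}\tau_2)(m_1m_3\tau_2)&=
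(m_2m_4\tau_3)(\tau_1^{-1}\tau_2)(\tau_3^{-1}\tau_4)&&\text{on }\G^5.
\end{align*}
By (B3), $\tau m_1=m_2\tau_1\tau_2$ and $\tau m_2=m_1\tau_2\tau_1$, and
likewise for $\tau^{-1}$. So the left-hand sides are
$m_1\tau_2^{-1}\tau_1^{-1}\tau_3\tau_2$ and
$m_2m_4\tau_1^{-1}\tau_2^{-1}\tau_3\tau_4\tau_2$. They equal the right-hand
sides because $\tau_i$ commutes with $\tau_{i+2}$ and
$\tau_2^{-1}\tau_3\tau_2=\tau_3\tau_2\tau_3^{-1}$.
\end{remark}

\end{document}
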